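\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\SE}{{\mathcal S}}

\numberwithin{equation}{section}

\begin{document}
\title{Good measures and boundary data for semilinear elliptic equations on arbitrary bounded open sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study semilinear equations with a uniformly elliptic divergence form operator on a bounded open set, with measure data inside the set and integrable data on its Martin boundary. Klimsiak proved that the solvability of this problem does not depend on the boundary data. We give a short proof based on the maximum principle, Schauder's theorem and one stopping time estimate. It uses no reduced measures and no stochastic calculus, and it removes a one-sided bound previously imposed on the nonlinearity.
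\end{abstract}

\section{Introduction}
\label{sec1}

Fix a bounded open set $D\subset\BR^d$, $d\ge2$, with no regularity assumed on its boundary. Our subject is the solvability of the problem
\begin{equation}
\label{eq1.1}
-Au=f(\cdot,u)+\mu\quad\mbox{in}\quad D,\qquad u=\psi\quad\mbox{on}\quad\partial_MD
\end{equation}
(problem DP$(f,\mu,\psi)$ for short). Here $Au=\mbox{div}(a\nabla u)$, where $a$ is a bounded, measurable, symmetric and uniformly positive definite matrix field on $\BR^d$, and $\partial_MD$ is the Martin boundary of $D$. The function $f(x,y)$ is continuous and nonincreasing in $y$, with no restriction on its growth. The datum $\mu$ is a signed measure, which may charge sets of zero capacity, and $\psi$ is integrable with respect to the harmonic measure. Writing $R$ for the Green operator of $D$ and $H\psi$ for the harmonic extension of $\psi$, we understand (\ref{eq1.1}) as the equation
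\[
u=Rf(\cdot,u)+R\mu+H\psi .
\]

This equation may have no solution, even for $A=\Delta$ and $\psi=0$. In the terminology of Brezis, Marcus and Ponce \cite{BMP}, the measures for which a solution exists are called good. Let $\GG_\psi$ be the set of good measures for the boundary value $\psi$. The theorem which Klimsiak \cite{K} singles out as his main result states that
\begin{equation}
\label{eq1.2}
\GG_\psi=\GG_0\quad\mbox{for every integrable }\psi,
\end{equation}
and that the solution is unique (see \cite[Theorem 8.11, Proposition 8.4]{K}). For the Laplacian, independence of the boundary data goes back to Marcus and Ponce \cite{MP}.

The proof in \cite{K} has three layers. The first is a theory of traces and Hardy spaces of harmonic functions. The second is an existence theorem for diffuse measures, which rests on the backward stochastic equations of \cite{KR1}, Tanaka's formula and a double truncation. The third is the description of good measures supplied by the theory of reduced measures \cite{K1}. At this last stage it is assumed in addition that
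\begin{equation}
\label{eq1.3}
f^+(x,y)\le r(x),\quad x\in D,\ y\in\BR,
\end{equation}
for a suitably integrable $r$, which excludes for instance $f(x,y)=-y^3$. In later work, reduced measures were developed under a sign condition on $f$ for zero boundary data \cite{K2}, and nonzero boundary data were treated for diffuse measures and general Dirichlet operators, again by backward equations \cite{KR2}.

We prove (\ref{eq1.2}) without any of these layers and without (\ref{eq1.3}). The argument runs as follows. By symmetry, it is enough to increase the boundary value of a given solution $u$ by some $\chi\ge0$. We look for the new solution in the form $u+s-R\varphi$, where $s=H\chi$. The measure $\mu$ then cancels, and we are left with the equation
\begin{equation}
\label{eq1.4}
\varphi=F(\cdot,s-R\varphi),\qquad F(x,y)=f(x,u(x))-f(x,u(x)+y^+)\ge0 .
\end{equation}
For $F\wedge n$ in place of $F$, Schauder's theorem gives a solution $\varphi_n$, and the maximum principle gives $R\varphi_n\le s$. The point is that this bound already prevents any loss of mass in the limit. Indeed, the expected integral of $\varphi_n$ along the diffusion after a stopping time $T$ is at most the expectation of $s$ at time $T$, whatever $n$ is. The complete proof of (\ref{eq1.2}) consists of Lemma \ref{lm.max}, Proposition \ref{prop.main} and the first three proofs of Section \ref{sec4}.

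Several ingredients are borrowed. The maximum principle is classical. Its use together with Schauder's theorem for equations like (\ref{eq1.4}) follows Baalal and Hansen \cite{BaH} and Bogdan and Hansen \cite{BoH}. The latter paper characterizes solvability by a thinness condition, under a local finiteness assumption on the potentials of the nonlinearity which our $F$ need not satisfy. Translation of the nonlinearity and stopping of its integral along the paths both appear in \cite[Corollary 8.8, Proposition 8.7]{K}. Our contribution is to translate by the solution itself and in one direction at a time, which makes reduced measures unnecessary, and to pass to the limit by the single estimate (\ref{eq3.3}).

The proof of (\ref{eq1.2}) does not use the trace operator on $H^1(D)$, which is the subject of the linear part of \cite{K}. As a complement, in Section \ref{sec5} we construct that operator, also without stochastic calculus.

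\section{Potentials and the maximum principle}
\label{sec2}

In this section we fix the notation and state the standard facts that we use. All functions are Borel, $m$ is the Lebesgue measure, and ``a.e.'' refers to $m$. We set $\EE(u,v)=\int_Da\nabla u\cdot\nabla v\,dm$.

Let $(X,P_x)$ be the diffusion associated with $A$ (see \cite{FOT,Stroock}). It is a strong Markov process with continuous paths, and $(\FF_t)$ denotes its usual right-continuous filtration. We put
\[
\zeta=\inf\{t\ge0:X_t\notin D\},\qquad P_m=\int_DP_x\,m(dx).
\]
A function $s:D\to[0,\infty]$ is excessive if $E_x[s(X_t);t<\zeta]\nearrow s(x)$ as $t\searrow0$ for each $x\in D$. Let $g_D$ be the Green function of $A$ on $D$. For a measure $\nu$ and a function $\varphi$ we write $R\nu=\int_Dg_D(\cdot,y)\,\nu(dy)$ and $R\varphi=R(\varphi\cdot m)$, and we set $\delta=R1$. We rely on the following two facts.

\begin{enumerate}
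\item[(P1)] The function $g_D$ is symmetric, $R\nu$ is excessive for $\nu\ge0$, and
\[
R\varphi(x)=E_x\int_0^\zeta\varphi(X_t)\,dt,\quad x\in D,\ \varphi\ge0.
\]
The function $\delta$ is bounded, continuous and strictly positive. The operator $R$ is bounded from $L^2(D)$ to $H^1_0(D)$, so by Rellich's theorem it is compact on $L^2(D)$.

\item[(P2)] If $s$ is excessive and $s(x)<\infty$, then $s(X_t)\mathbf 1_{\{t<\zeta\}}$ is a right-continuous $P_x$-supermartingale (see \cite[Section II.2]{BG}). Hence $\sup_{t<\zeta}s(X_t)<\infty$ $P_x$-a.s., and $E_x[s(X_T);T<\zeta]\le s(x)$ for each stopping time $T$.
\end{enumerate}

Let $L^1_\delta=L^1(D;\delta\cdot m)$, with norm $\|\cdot\|_\delta$, and let $\MM_\delta$ be the space of signed Radon measures $\mu$ on $D$ with $\int\delta\,d|\mu|<\infty$. It contains all bounded measures. By (P1),
\begin{equation}
\label{eq2.1}
\int_DR|\mu|\,dm=\int_D\delta\,d|\mu|,\qquad
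\|\varphi\|_\delta=\int_DR|\varphi|\,dm=E_m\int_0^\zeta|\varphi(X_t)|\,dt .
\end{equation}
It also follows from (P1) that the process a.s.\ spends no time in a given $m$-null subset of $D$. So relations valid a.e.\ may be used inside integrals along the paths. By the strong Markov property, for $\varphi\ge0$ and each stopping time $T$,
\begin{equation}
\label{eq2.2}
E_x\Big[\int_T^\zeta\varphi(X_t)\,dt;\,T<\zeta\Big]=E_x[R\varphi(X_T);T<\zeta].
\end{equation}

As in \cite{K}, $\partial_MD$ is the Martin boundary with reference measure $m$, and $X_{\zeta-}\in\partial_MD$ is the a.s.\ limit of $X_t$ as $t\nearrow\zeta$ in the Martin topology (see \cite[Chapter 14]{CW}). The harmonic measure and the harmonic extension are defined by
\[
h_m(dy)=P_m(X_{\zeta-}\in dy),\qquad H\psi(x)=E_x\psi(X_{\zeta-}).
\]
In particular, $\int_DH|\psi|\,dm=\|\psi\|_{L^1(h_m)}$. On $\{T<\zeta\}$, shifting the path by $T$ does not change $X_{\zeta-}$. Therefore, for $\psi\ge0$,
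\begin{equation}
\label{eq2.3}
E_x[H\psi(X_T);T<\zeta]=E_x[\psi(X_{\zeta-});T<\zeta].
\end{equation}
Taking $T=t$ shows that $H\psi$ is excessive.

The next lemma is the classical complete maximum principle. We recall its proof.

\begin{lemma}
\label{lm.max}
Let $\varphi\in L^1_\delta$ and let $s$ be excessive. If $R\varphi\le s$ a.e.\ on $\{\varphi>0\}$, then $R\varphi^+\le s+R\varphi^-$ everywhere on $D$.
\end{lemma}
\begin{proof}
The function $s'=s+R\varphi^-$ is excessive, and $\varphi^+=0$ a.e.\ outside the set $B=\{\varphi>0,\ R\varphi^+\le s'\}$. Let $K\subset B$ be compact and $T=\inf\{t\ge0:X_t\in K\}$. Then $X_t\notin K$ for $t<T$, and $X_T\in K$ on $\{T<\zeta\}$. By (\ref{eq2.2}) and (P2),
\[
R(\varphi\mathbf 1_K)(x)=E_x[R(\varphi\mathbf 1_K)(X_T);T<\zeta]\le E_x[s'(X_T);T<\zeta]\le s'(x).
\]
It remains to let $K$ increase along a sequence which exhausts $B$ up to a null set.
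\end{proof}

\section{Equations with positive absorption and excessive data}
\label{sec3}

In this section we solve (\ref{eq1.4}). We first isolate the property of $H\chi$ that the proof uses.

\begin{definition}
An excessive function $s$ belongs to the class $\SE$ if there is a random variable $Y\ge0$ with $E_mY<\infty$ such that, for all stopping times $T$,
\begin{equation}
\label{eq3.1}
E_m[s(X_T);T<\zeta]\le E_m[Y;T<\zeta].
\end{equation}
\end{definition}

Taking $T=0$ shows that $\SE\subset L^1(D)$. By (\ref{eq2.3}), $H\chi\in\SE$ for each nonnegative $\chi\in L^1(h_m)$, with $Y=\chi(X_{\zeta-})$.

\begin{proposition}
\label{prop.main}
Let $s\in\SE$. Let $F:D\times\BR\to[0,\infty)$ be such that each $F(x,\cdot)$ is continuous, nondecreasing and zero on $(-\infty,0]$. Assume that the a.e.\ defined function $V=F(\cdot,s)$ satisfies
\begin{equation}
\label{eq3.2}
\int_0^\zeta V(X_t)\,dt<\infty\quad P_m\mbox{-a.s.}
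\end{equation}
Then there is a nonnegative $\varphi\in L^1_\delta$ such that $R\varphi\le s$ and $\varphi=F(\cdot,s-R\varphi)$ a.e.
\end{proposition}
\begin{proof}
Put $F_n=F\wedge n$. The map $p\mapsto RF_n(\cdot,s-p)$ of $L^2(D)$ into itself is continuous by bounded convergence, and its range is relatively compact by (P1). By Schauder's theorem \cite[Corollary 11.2]{GT}, it has a fixed point. Thus there is $\varphi_n$ with $0\le\varphi_n\le n$ and
\[
\varphi_n=F_n(\cdot,s-R\varphi_n)\quad\mbox{a.e.}
\]
We have $R\varphi_n<s$ a.e.\ on $\{\varphi_n>0\}$, so $R\varphi_n\le s$ everywhere by Lemma \ref{lm.max}. Since $F_n\le F_{n+1}$ and $F_n(x,\cdot)$ is nondecreasing, $R\varphi_n<R\varphi_{n+1}$ a.e.\ on $\{\varphi_n>\varphi_{n+1}\}$. Lemma \ref{lm.max}, applied to $\varphi_n-\varphi_{n+1}$ and the excessive function $0$, gives $R\varphi_n\le R\varphi_{n+1}$ everywhere. Hence $R\varphi_n\nearrow p$ for some $p\le s$, and
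\[
\varphi_n\to\varphi:=F(\cdot,s-p),\qquad 0\le\varphi_n\le V,\qquad 0\le\varphi\le V\quad\mbox{a.e.}
\]
By Fatou's lemma, $R\varphi\le p\le s$ everywhere. In particular, $\varphi\in L^1_\delta$ by (\ref{eq2.1}).

It remains to show that $p=R\varphi$ a.e. Consider the stopping times
\[
T_j=\zeta\wedge\inf\Big\{t\ge0:\int_0^{t\wedge\zeta}V(X_r)\,dr>j\Big\}.
\]
Then $\int_0^{T_j}V(X_t)\,dt\le j$, and $P_m(T_j<\zeta)\to0$ by (\ref{eq3.2}). We split the last integral in (\ref{eq2.1}) at $T_j$. Using (\ref{eq2.2}), the bound $R\varphi_n+R\varphi\le2s$ and (\ref{eq3.1}), we get
\begin{equation}
\label{eq3.3}
\|\varphi_n-\varphi\|_\delta\le E_m\int_0^{T_j}|\varphi_n-\varphi|(X_t)\,dt+2E_m[Y;T_j<\zeta].
\end{equation}
For fixed $j$, the first term tends to $0$ as $n\to\infty$ by dominated convergence, because $|\varphi_n-\varphi|\le V$ and $E_m\int_0^{T_j}V(X_t)\,dt\le j\,m(D)$. The second term does not depend on $n$ and tends to $0$ as $j\to\infty$. Thus $\varphi_n\to\varphi$ in $L^1_\delta$. By (\ref{eq2.1}), $R\varphi_n\to R\varphi$ in $L^1(D)$, so $p=R\varphi$ a.e.
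\end{proof}

\section{Good measures and boundary data}
\label{sec4}

We now turn to (\ref{eq1.1}). Throughout this section we make the following assumptions.
\begin{enumerate}
\item[(A1)] The measure $\mu$ belongs to $\MM_\delta$, and all boundary data belong to $L^1(h_m)$.
\item[(A2)] For each $x\in D$, the function $f(x,\cdot):\BR\to\BR$ is continuous and nonincreasing. Moreover, $f(\cdot,0)\in L^1_\delta$ and, for each $y\in\BR$,
\begin{equation}
\label{eq4.1}
\int_0^\zeta|f(X_t,y)|\,dt<\infty\quad P_m\mbox{-a.s.}
\end{equation}
\end{enumerate}
These are the standing assumptions of \cite[Section 8]{K}, except that there (\ref{eq4.1}) is required $P_x$-a.s.\ for all $x$ outside a set of zero capacity, which implies our condition. We do not assume (\ref{eq1.3}).

\begin{definition}
A function $u\in L^1(D)$ is a solution of DP$(f,\mu,\psi)$ if $f(\cdot,u)\in L^1_\delta$ and
\begin{equation}
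\label{eq4.2}
u=Rf(\cdot,u)+R\mu+H\psi\quad\mbox{a.e.}
\end{equation}
We write $\GG_\psi$ for the set of $\mu\in\MM_\delta$ for which a solution exists.
\end{definition}

\begin{remark}
This is the integral definition of \cite{K}, where $H\psi$ is also denoted by $\gamma_A^{-1}(\psi)$. After a change of $u$ on a null set, (\ref{eq4.2}) holds wherever its right-hand side is defined. By Fubini's theorem and the symmetry of $g_D$, (\ref{eq4.2}) is equivalent to the definition by duality:
\[
\int_D(u-H\psi)\eta\,dm=\int_Df(\cdot,u)R\eta\,dm+\int_DR\eta\,d\mu,\quad\eta\in L^\infty(D).
\]
\end{remark}

\begin{proposition}
\label{prop.uniq}
Any two solutions of \mbox{\rm DP}$(f,\mu,\psi)$ are equal a.e.
\end{proposition}
\begin{proof}
Let $u_1,u_2$ be solutions and $\varphi=f(\cdot,u_1)-f(\cdot,u_2)$. Then $R\varphi=u_1-u_2$ a.e., and $u_1<u_2$ on $\{\varphi>0\}$. Lemma \ref{lm.max} with $s=0$ gives $u_1\le u_2$ a.e. The opposite inequality follows by symmetry.
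\end{proof}

\begin{lemma}
\label{lm.raise}
Let $u$ be a solution of \mbox{\rm DP}$(f,\mu,\psi)$ and let $s\in\SE$. Then there is $v\in L^1(D)$ such that $u\le v\le u+s$ a.e., $f(\cdot,v)\in L^1_\delta$ and
\begin{equation}
\label{eq4.3}
v=Rf(\cdot,v)+R\mu+H\psi+s\quad\mbox{a.e.}
\end{equation}
\end{lemma}
\begin{proof}
Take a finite version of $u$ and put $F(x,y)=f(x,u(x))-f(x,u(x)+y^+)$. To apply Proposition \ref{prop.main}, we only have to check (\ref{eq3.2}). The function
\[
k=s+R|f(\cdot,u)|+R|\mu|+H|\psi|
\]
is excessive and integrable, and $|u|+s\le k$ a.e. Since $f(x,\cdot)$ is nonincreasing,
\[
V=f(\cdot,u)-f(\cdot,u+s)\le f(\cdot,-k)-f(\cdot,k)\quad\mbox{a.e.}
\]
By (P2), for $P_m$-almost every path there is an integer $N$ with $\sup_{t<\zeta}k(X_t)\le N$. For such a path,
\[
\int_0^\zeta V(X_t)\,dt\le\int_0^\zeta\big(|f(X_t,-N)|+|f(X_t,N)|\big)\,dt,
\]
and by (\ref{eq4.1}) the right-hand side is a.s.\ finite for all integers $N$ simultaneously.

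Let $\varphi$ be given by Proposition \ref{prop.main}, and set $v=u+s-R\varphi$. Then $u\le v\le u+s$ and $\varphi=F(\cdot,v-u)=f(\cdot,u)-f(\cdot,v)$ a.e. Hence $f(\cdot,v)=f(\cdot,u)-\varphi\in L^1_\delta$, and adding $s-R\varphi$ to both sides of (\ref{eq4.2}) gives (\ref{eq4.3}).
\end{proof}

\begin{theorem}
\label{th.main}
Assume \mbox{\rm(A1)} and \mbox{\rm(A2)}. If \mbox{\rm DP}$(f,\mu,\psi_1)$ has a solution for some $\psi_1\in L^1(h_m)$, then \mbox{\rm DP}$(f,\mu,\psi_2)$ has exactly one solution for every $\psi_2\in L^1(h_m)$. In particular, $\GG_\psi=\GG_0$ for all $\psi\in L^1(h_m)$.
\end{theorem}
\begin{proof}
Lemma \ref{lm.raise} with $s=H[(\psi_2-\psi_1)^+]$ gives a solution $v$ of DP$(f,\mu,\psi_1\vee\psi_2)$. The function $\tilde f(x,y)=-f(x,-y)$ also satisfies (A2), and $-v$ solves DP$(\tilde f,-\mu,-(\psi_1\vee\psi_2))$. Applying the lemma to $-v$ with $s=H[(\psi_1-\psi_2)^+]$, we get a solution $w$ of DP$(\tilde f,-\mu,-\psi_2)$. Then $-w$ solves DP$(f,\mu,\psi_2)$. Uniqueness is Proposition \ref{prop.uniq}.
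\end{proof}

This completes the proof of (\ref{eq1.2}). The construction has two further consequences.

\begin{corollary}
If $u_i$ solves \mbox{\rm DP}$(f,\mu,\psi_i)$, $i=1,2$, then
\[
\|u_1-u_2\|_{L^1(D)}+\|f(\cdot,u_1)-f(\cdot,u_2)\|_\delta\le\|\psi_1-\psi_2\|_{L^1(h_m)}.
\]
\end{corollary}
\begin{proof}
In the proof of Lemma \ref{lm.raise}, $s$ is the sum of the nonnegative functions $v-u$ and $R\varphi$. By (\ref{eq2.1}),
\[
\|v-u\|_{L^1(D)}+\|f(\cdot,v)-f(\cdot,u)\|_\delta=\|s\|_{L^1(D)}.
\]
Add these identities for the two steps in the proof of Theorem \ref{th.main}, and use uniqueness and the triangle inequality.
\end{proof}

A measure is called diffuse if it charges no set of zero capacity. The next corollary recovers \cite[Proposition 8.7, Remark 8.10]{K}, which are inputs to the proof given there.

\begin{corollary}
Let $\nu\in\MM_\delta$ be diffuse. Then $\mu\in\GG_\psi$ if and only if $\mu+\nu\in\GG_\psi$. Moreover, $\nu\in\GG_\psi$.
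\end{corollary}
\begin{proof}
Suppose first that $\nu\ge0$. By the Revuz correspondence, there is a positive continuous additive functional $C$ of the killed process such that $R\nu(x)=E_xC_\zeta$ outside a set of zero capacity, and such a set is $P_m$-a.s.\ never visited (see \cite[Sections 4.1, 4.2 and 5.1]{FOT}). Hence
\[
E_m[R\nu(X_T);T<\zeta]=E_m[C_\zeta-C_T;T<\zeta]\le E_m[C_\zeta;T<\zeta].
\]
Since $E_mC_\zeta=\int\delta\,d\nu<\infty$, we have $R\nu\in\SE$. For signed $\nu$, we repeat the proof of Theorem \ref{th.main} with $s=R\nu^+$ and then $s=R\nu^-$. This gives one implication, and replacing $\nu$ by $-\nu$ gives the other. Finally, the diffuse measure $-f(\cdot,0)\cdot m$ belongs to $\GG_0$, with solution $0$. Therefore $\nu\in\GG_0=\GG_\psi$.
\end{proof}

\section{The trace operator on $H^1(D)$}
\label{sec5}

This section is independent of Sections \ref{sec3} and \ref{sec4}. We reprove the trace theorem of \cite{K} (Theorem 5.2, Corollary 5.3 and Propositions 5.6, 5.7 there), which for $A=\Delta$ goes back to Doob \cite{Doob}. We keep the plan of \cite{K}, but an integration by parts replaces the stochastic integral representation and It\^o's formula.

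Functions from $H^1(D)$ are taken quasi-continuous. For an open set $U$ with $\overline U\subset D$, let $\tau_U=\inf\{t\ge0:X_t\notin U\}$ and $H_Uw(x)=E_xw(X_{\tau_U})$. We need three more standard facts.
\begin{enumerate}
\item[(P3)] If $w\in H^1_0(D)$, then $w(X_t)\to0$ as $t\nearrow\zeta$, $P_m$-a.s. Indeed, the extension of $w$ by zero is quasi-continuous on $\BR^d$, hence continuous along the paths \cite[Theorem 4.2.2]{FOT}.
\item[(P4)] If $w\in H^1_{loc}(D)\cap C(D)$, then $H_Uw$ is quasi-continuous, $H_Uw-w\in H^1_0(U)$, and $\EE(H_Uw,\eta)=0$ for $\eta\in H^1_0(U)$ (see \cite[Section 4.3]{FOT}).
\item[(P5)] If $w\in C(D)$ and $w(X_t)$ converges $P_m$-a.s.\ as $t\nearrow\zeta$, then the limit, being shift invariant, equals $g(X_{\zeta-})$ $P_m$-a.s.\ for a Borel function $g$ on $\partial_MD$ (see \cite[Theorem 14.10]{CW}).
\end{enumerate}

\begin{theorem}
For each $v\in H^1(D)$ there is a unique $\gamma_A(v)\in L^2(h_m)$ such that
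\begin{equation}
\label{eq5.1}
\lim_{t\nearrow\zeta}v(X_t)=\gamma_A(v)(X_{\zeta-})\quad P_m\mbox{-a.s.}
\end{equation}
The operator $\gamma_A:H^1(D)\to L^2(h_m)$ is linear and bounded, and its kernel is $H^1_0(D)$. The weak solution $u$ of the problem $Au=0$, $u-v\in H^1_0(D)$ equals $H\gamma_A(v)$ a.e. If $v\in H^1(D)\cap C(\overline D)$, then $\gamma_A(v)(X_{\zeta-})=v(X_\zeta)$ $P_m$-a.s.
\end{theorem}
\begin{proof}
The weak solution satisfies $\|u\|_{H^1}\le c\|v\|_{H^1}$, and it is continuous on $D$ by the De Giorgi--Nash theorem \cite[Theorem 8.22]{GT}. By (P3), we may replace $v$ by $u$ in (\ref{eq5.1}).

Let $U$ be as above. By (P4), $H_Uu=u$ outside a set of zero capacity, so $u(X_{t\wedge\tau_U})=E_m(u(X_{\tau_U})|\FF_t)$ by the Markov property. The function $\delta_U(x)=E_x\tau_U$ is the solution in $H^1_0(U)$ of $-A\delta_U=1$, and $0\le\delta_U\le\delta$. Applying (P4) to $u^2$, we get
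\begin{align*}
\int_D(H_U(u^2)-u^2)\,dm&=\EE(H_U(u^2)-u^2,\delta_U)=-\EE(u^2,\delta_U)\\
&=-2\EE(u,u\delta_U)+2\int_D\delta_U\,a\nabla u\cdot\nabla u\,dm .
\end{align*}
Here $\EE(u,u\delta_U)=0$, because $u\delta_U\in H^1_0(U)$. Consequently,
\begin{equation}
\label{eq5.2}
E_mu^2(X_{\tau_U})\le\|u\|^2_{L^2(D)}+2\|\delta\|_\infty\EE(u,u).
\end{equation}
Choose such sets $U_n\nearrow D$ and put $\tau_n=\tau_{U_n}$, so that $\tau_n<\zeta$ and $\tau_n\nearrow\zeta$. By (\ref{eq5.2}), the martingale $(u(X_{\tau_n}))_n$ converges $P_m$-a.s.\ and in $L^2(P_m)$ to some $Z$. The c\`adl\`ag martingale $M_t=E_m(Z|\FF_t)$ agrees with $u(X_t)$ on each $[0,\tau_n]$. Therefore, as $t\nearrow\zeta$, $u(X_t)$ converges to $M_{\zeta-}=\lim_nM_{\tau_n}=Z$.

By (P5), $Z=g(X_{\zeta-})$ for some $g$, and we set $\gamma_A(v)=g$. Boundedness of $\gamma_A$ follows from (\ref{eq5.2}). Uniqueness, linearity and the last assertion follow from (\ref{eq5.1}). The equality $u(X_0)=M_0$ gives $u=Hg$ a.e. Hence, if $g=0$, then $u=0$ and $v\in H^1_0(D)$. The converse is (P3).
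\end{proof}

\begin{thebibliography}{99}

\bibitem{BaH} A. Baalal and W. Hansen, Nonlinear perturbation of balayage spaces, Ann. Acad. Sci. Fenn. Math. 27 (2002), 163--172.

\bibitem{BG} R. M. Blumenthal and R. K. Getoor, \emph{Markov Processes and Potential Theory}, Academic Press, 1968.

\bibitem{BoH} K. Bogdan and W. Hansen, Positive harmonically bounded solutions for semi-linear equations, arXiv:2212.13999.

\bibitem{BMP} H. Brezis, M. Marcus and A. C. Ponce, Nonlinear elliptic equations with measures revisited, in: \emph{Mathematical Aspects of Nonlinear Dispersive Equations}, Ann. of Math. Stud. 163, Princeton University Press, 2007, 55--109.

\bibitem{CW} K. L. Chung and J. B. Walsh, \emph{Markov Processes, Brownian Motion, and Time Symmetry}, 2nd ed., Springer, 2005.

\bibitem{Doob} J. L. Doob, Boundary properties of functions with finite Dirichlet integrals, Ann. Inst. Fourier 12 (1962), 573--621.

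\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{K1} T. Klimsiak, Reduced measures for semilinear elliptic equations involving Dirichlet operators, Calc. Var. Partial Differential Equations 55 (2016); arXiv:1612.07280.

\bibitem{K} T. Klimsiak, Trace operator and the Dirichlet problem for elliptic equations on arbitrary bounded open sets, arXiv:1712.05681. Statement numbers refer to the arXiv text.

\bibitem{K2} T. Klimsiak, Nonlinear elliptic equations with integro-differential divergence form operators and measure data under sign condition on the nonlinearity, arXiv:2111.04393.

\bibitem{KR1} T. Klimsiak and A. Rozkosz, Dirichlet forms and semilinear elliptic equations with measure data, J. Funct. Anal. 265 (2013), 890--925.

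\bibitem{KR2} T. Klimsiak and A. Rozkosz, Dirichlet problem for semilinear partial integro-differential equations: the method of orthogonal projection, arXiv:2304.00393.

\bibitem{MP} M. Marcus and A. C. Ponce, Reduced limits for nonlinear equations with measures, J. Funct. Anal. 258 (2010), 2316--2372.

\bibitem{Stroock} D. W. Stroock, Diffusion semigroups corresponding to uniformly elliptic divergence form operators, in: \emph{S\'eminaire de Probabilit\'es XXII}, Lecture Notes in Math. 1321, Springer, 1988, 316--347.

\end{thebibliography}

\end{document}
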